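\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\renewcommand{\paragraph}[1]{\bigskip\noindent\textbf{#1}\;}

\newcommand{\E}{\mathfrak{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rw}{\Rrightarrow}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\fork}{\mathsf{f}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ent}{\mathsf{in}}
\newcommand{\ext}{\mathsf{out}}

\title{Strongly Normalizing Presentations\\ of Decidable Monoidal Categories}
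\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A presentation by generators and relations becomes an algorithm when its
equations can be oriented so that rewriting always stops and equal morphisms
reach the same normal form. Such orientations are usually found one theory at a
time, and Squier has shown that a monoid need not have one even when its word
problem is decidable. We prove that monoidal categories behave differently:
every finitely presented monoidal category with a decidable word problem has a
finite strongly normalizing presentation in which each of its morphisms has
exactly one normal form. The presentation uses auxiliary atomic types, all
isomorphic to the unit, so that the category is unchanged up to monoidal
equivalence. Termination holds for all diagrams, and uniqueness of normal forms
holds for those whose source and target contain no auxiliary type. The result
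applies to bialgebras, to first-order strategies, to braids and to every
decidable finitely axiomatized equational theory.
\end{abstract}

\tableofcontents
\bigskip

Many categories of semantic interest can be described by finitely many
generators and equations between string diagrams. Following
Burroni~\cite{burroni} and Lafont~\cite{lafont}, Mimram~\cite{mimram08,mimram11}
gave such a presentation for a game semantics of first-order quantifiers, in
which the dependencies between moves obey a variant of the laws of bialgebras. A
presentation says which diagrams are equal, but not how to find out. The
conclusion of~\cite{mimram08} therefore asks whether the equations can be
oriented into strongly normalizing rewriting systems, and singles out the theory
of bialgebras.

Questions of this kind have been treated case by case. Lafont oriented the
theories of permutations and of finite functions, among others.
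Guiraud~\cite{guiraud} treated linear maps over the field with two elements and
left-linear convergent term rewriting systems, and Guiraud and Malbos~\cite{gm}
raised the case of braids. Other works change the setting, by rewriting modulo
the symmetric structure~\cite{bgksz} or by restricting the contexts in which a
rule may be used~\cite{bs}. For monoids, there is no general method:
Squier~\cite{squier} found a finitely presented monoid which has a decidable word
problem but no finite convergent presentation. The related finiteness condition,
finite derivation type, is not forced by convergent rewriting of
diagrams~\cite{gm}. It is thus natural to ask how general the normal form
algorithm is for monoidal categories.

\paragraph{Orienting all theories at once.}
We show that decidability is the only obstacle (Theorem~\ref{thm:main}):
\begin{quote}\itshape
A finitely presented monoidal category has a decidable word problem if and only
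if it has a finite presentation whose equations, read from left to right, are
strongly normalizing and give every morphism of the category exactly one normal
form.
\end{quote}
The rules are ordinary ones, which may be applied in any context and in any
order. As in~\cite{mimram08}, a presentation determines a category up to monoidal
equivalence. We use this freedom to add \emph{auxiliary} atomic types, which are
isomorphic to the unit. The statement is false without them
(Proposition~\ref{prop:squier}).

One limitation should be stated at once. We obtain unique normal forms for the
diagrams whose source and target are types of the original theory, whatever
auxiliary material they contain inside. We do not obtain confluence for diagrams
with auxiliary wires on their boundary, so our systems are not convergent
polygraphs in the sense of~\cite{book}. This does not affect the word problem,
since such wires can be closed off by isomorphisms.

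\paragraph{Normal forms as certificates.}
Being irreducible is a local property, whereas being the chosen representative
of a morphism may be arbitrarily hard to check. Our normal forms therefore
contain the whole run of a machine performing this check, drawn with auxiliary
wires. To reach them, every generator grows a tree of auxiliary wires. A tree is
a term built from composition and tensor, drawn on top of the diagram which it
denotes, and the laws of monoidal categories become local changes of the tree.
Trees spread sideways, merge when they meet, and are edited by small machines
living on them.

The main difficulty is termination. No tree can know that it covers the whole
diagram, so many machines work at the same time, possibly from meaningless
states, and each creates wires which may force the others to start again.
Planarity provides an order on the trees such that a tree only spreads over wires
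coming from earlier ones, and this is what stops the process.

\paragraph{Adding wires instead of operations.}
The closest results that we know of are those of Bauer~\cite{bauer}, who embeds
monoids with a decidable word problem into monoids with a finite convergent
presentation, and of Bergstra and Tucker~\cite{bt}, who specify computable
algebras by convergent term rewriting systems with hidden operations. Both
enlarge the structure, whereas here nothing is added up to isomorphism. Machines
have been simulated by diagram rewriting in~\cite{bg}. Recovering from an
arbitrary state and stopping in a locally checkable one is the idea of silent
self-stabilization~\cite{dijkstra,dgs}. We also use a theorem of
Davis~\cite{davis} on Turing machines.

\section{Rewriting in monoidal categories}

\subsection{Diagrams}

All monoidal categories are strict. We write $f;g$ for $g\circ f$, and often $u$
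for the identity on~$u$. A \emph{signature} consists of \emph{atomic types} and
of \emph{generators} $c:a\to b$, where $a$ and $b$ are \emph{types}, that is
words of atomic types. The empty word is written $I$. A \emph{diagram} is a
morphism of the free monoidal category on a signature. We picture composition
from top to bottom and tensor from left to right~\cite{js}. A diagram is thus
made of \emph{cells}, which are the occurrences of generators, linked by
\emph{wires}.

A \emph{layer} is a diagram $l\otimes c\otimes r$, where $c$ is a generator and
$l,r$ are types. A \emph{slicing} of a diagram is a decomposition into layers,
and its \emph{slices} are the types before, between and after the layers. Two
slicings give the same diagram precisely when they are related by
\emph{exchanges}
\[
(l\otimes c\otimes ma'r);(lbm\otimes c'\otimes r)
\;=\;
(lam\otimes c'\otimes r);(l\otimes c\otimes mb'r)
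\]
where $c:a\to b$ and $c':a'\to b'$. In particular, a diagram has finitely many
slicings. We say that $h$ \emph{occurs} in $f$ when
$f=f_1;(l\otimes h\otimes r);f_2$ for some $f_1,f_2,l,r$.

\begin{remark}\label{rem:slide}
A cell with exactly one input can be exchanged with the preceding layer, unless
this layer produces that input. It can thus be moved up until it follows the cell
producing its input. Dually, a cell with exactly one output can be moved down
until it precedes the cell consuming it.
\end{remark}

\subsection{Orientations}

A \emph{finite theory} is a finite signature together with finitely many
\emph{rules} $h\rw h'$, which are ordered pairs of parallel diagrams. It
\emph{generates} the monoidal category of diagrams modulo the equations $h=h'$.
Its \emph{word problem} is to decide whether two diagrams are equal in this
category. A \emph{step} replaces an occurrence of $h$ by $h'$. A diagram is
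\emph{normal} when no step applies to it, and the theory is \emph{strongly
normalizing} when there is no infinite sequence of steps.

\begin{definition}\label{def:orientation}
Let $\E$ be a finite theory generating a category $\C$. Consider a finite
theory~$\E'$ whose signature contains that of $\E$, and call \emph{auxiliary} its
additional atomic types. Let~$\pi$ be a strict monoidal functor from its diagrams
to $\C$, which extends the interpretation of the diagrams of $\E$ and sends
auxiliary types to $I$. We call $\pi(f)$ the \emph{value} of $f$. A diagram is
\emph{closed} when its source and target contain no auxiliary type. We say that
$\E'$ is an \emph{orientation} of $\E$ when
\begin{enumerate}
\item the rules of $\E'$ preserve values, and $\pi$ induces a monoidal
  equivalence from the category generated by $\E'$ to $\C$;
\item $\E'$ is strongly normalizing;
\item two parallel closed normal diagrams with the same value are equal.
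\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:squier}
Some finite theory with a decidable word problem has no orientation without
auxiliary types.
\end{proposition}
\begin{proof}
Let $M$ be a finitely presented monoid with a decidable word problem and no
finite convergent presentation~\cite{squier}. See a presentation of $M$ as a
theory with one atomic type and generators $1\to1$. Then $\C(n,n)=M^n$ and the
other hom-sets are empty.

In an orientation without auxiliary types, a diagram $1\to1$ only contains
generators $1\to1$ and $0\to0$. By termination, no left-hand side is an identity.
The empty diagram is therefore normal, and every generator $0\to0$ rewrites to
it. Keep the rules whose left-hand side is a word of generators $1\to1$, and
delete the generators $0\to0$ from their right-hand sides. We obtain a finite
terminating string rewriting system, valid in $M$, with exactly one irreducible
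word for each element of $M$. This is a contradiction.
\end{proof}

\section{Some auxiliary structures}

From now on, $\E$ is a finite theory with a decidable word problem. We write $X$
for its atomic types, $\Sigma$ for its generators and $\C$ for the category which
it generates.

\subsection{A machine which chooses representatives}

Given a finite set $\Gamma$ of new atomic types, we set $Y=X\sqcup\Gamma$ and
write $\pi:Y^*\to X^*$ for the map erasing~$\Gamma$. Let $\D$ be the monoidal
category with objects $Y^*$ and hom-sets $\D(u,v)=\C(\pi u,\pi v)$. It is
finitely presented, by adding to $\E$ mutually inverse generators $c_g:I\to g$
and $d_g:g\to I$ for $g\in\Gamma$. Indeed, tensoring the $d_g$ gives
isomorphisms $w\to\pi w$, and conjugating by those turns every layer into a layer
of $\E$ or an identity. We write $\Sigma_\D$ for the generators of this
presentation.

Suppose that $\Gamma$ contains two end markers $\lend,\rend$ and two letters
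$q_0,q_1$. A \emph{configuration} is a word $\lend w\rend$ where $w\in Y^*$
contains no end marker. Given a set $\Delta$ of morphisms of~$\D$, called
\emph{transitions}, a \emph{run} is a sequence of composable morphisms
$l\otimes\delta\otimes r$ between configurations, with $\delta\in\Delta$, going
from $\lend q_0u\rend$ to $\lend q_1v\rend$ for some $u,v\in X^*$. Its composite
is an element of $\C(u,v)$, called its value.

\begin{lemma}\label{lem:machine}
There are finite sets $\Gamma$ and $\Delta$, no transition being an identity,
such that every morphism of $\C$ which is not an identity is the value of exactly
one run, and no identity is the value of a run.
\end{lemma}
\begin{proof}
Encode the slicings of diagrams of $\E$, together with their sources, as words.
Call a code \emph{canonical} when the morphism which it denotes is not an
identity, and is denoted by no smaller code in the length-lexicographic order.
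This property is decidable, since the word problem is.

We use a Turing machine whose tape is the configuration, its state being a letter
of~$\Gamma$ written at the position of the head. Inserting, deleting or changing
letters of $\Gamma$, and moving the state past a letter, are transitions given by
identities of $\C$. Starting from $q_0$, the machine first writes an arbitrary
word $w$ to the left of $u$, in exactly one way for each $w$. From then on it is
deterministic. It checks that $w$ is a canonical code with source $u$, and blocks
otherwise. For each layer $l\otimes\sigma\otimes r$ of $w$ in turn, it then walks
past $|l|$ letters of $X$ and performs a transition $qa\to q'b$ given by
$\sigma:a\to b$. Finally it erases its work and stops at the left end in state
$q_1$. The runs are in bijection with the canonical codes, and each has the value
denoted by its code.
\end{proof}

We fix such $\Gamma$ and $\Delta$. We also name four morphisms of $\D$ given by
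the identity of $I$:
\[
\alpha:I\to\lend q_0,\qquad \alpha':I\to\rend,\qquad
\omega:\lend q_1\to I,\qquad \omega':\rend\to I .
\]

\subsection{Terms}

A slicing over $\Sigma_\D$ is \emph{small} when it has at most $N$ layers and its
slices have length at most~$N$. We choose $N$ so large that the generators, both
sides of the equations of $\D$, the transitions and
$\alpha,\alpha',\omega,\omega'$ have small slicings. Let $\Phi$ be the finite set
of morphisms of $\D$ which have a small slicing. \emph{Terms} are generated by
the grammar
\[
t\;::=\;\e\;\mid\;\varphi\cdot t\;\mid\;t*t\qquad(\varphi\in\Phi).
\]
For a word $u=x_1\cdots x_k$ of $Y^*$, we write $u\cdot t$ for
$\id_{x_1}\cdots\id_{x_k}\cdot t$. The \emph{upper path} of a term is the branch
which enters the first argument of each $*$ that it meets. The \emph{lower path}
enters the second one.

We read $\e$ as $\id_I$, $\varphi\cdot t$ as $\varphi\otimes t$ and $t*t'$ as
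$t;t'$. A term is \emph{typed} when all these composites are defined, and it then
has a value in $\D$. Its source is the product of the sources of the labels on
its upper path, and its target is the product of the targets of the labels on its
lower path.

A \emph{move} replaces a subterm of an arbitrary term according to one of the
following schemes, where $x\in Y$ and all labels are required to be defined and
to belong to $\Phi$:
\begin{align*}
&\text{(M1)} & (t*t')*t''&\leftrightarrow t*(t'*t'') &
  \e*\e&\leftrightarrow\e\\
&\text{(M2)} & (\varphi\cdot t)*(\psi\cdot t')
  &\leftrightarrow(\varphi;\psi)\cdot(t*t')\\
&\text{(M3)} & \varphi\cdot\psi\cdot t&\leftrightarrow(\varphi\otimes\psi)\cdot t &
  \id_I\cdot t&\leftrightarrow t\\
&\text{(M4)} & (x\cdot t)*\e&\to x\cdot(t*\e) &
  \e*(x\cdot t)&\to x\cdot(\e*t)
\end{align*}
We write $\sim$ for the equivalence generated by the reversible moves
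(M1)--(M3).

\begin{lemma}\label{lem:complete}
Two typed terms with the same source, target and value are equivalent.
\end{lemma}
\begin{proof}
By (M3), $\id_a\cdot t\sim a\cdot t$ when $|a|\leq N$. Hence, by (M2), for
$\varphi:a\to b$ in $\Phi$,
\begin{equation}\label{eq:distr}
(\varphi\cdot t)*(b\cdot t')\;\sim\;\varphi\cdot(t*t')\;\sim\;
(a\cdot t)*(\varphi\cdot t').
\end{equation}
An induction on a typed term $t:u\to v$, using \eqref{eq:distr} and (M1), gives
\begin{equation}\label{eq:unit}
(u\cdot\e)*t\;\sim\;t\;\sim\;t*(v\cdot\e).
\end{equation}
The \emph{comb} of a slicing with layers $l_i\otimes\sigma_i\otimes r_i$ and
target $v$ is the $*$-product of the \emph{rows}
$l_i\cdot\sigma_i\cdot r_i\cdot\e$ followed by $v\cdot\e$. Bracketing is
irrelevant by (M1).

Take a small slicing of $\varphi$, and add identities $l$ and $r$ on both sides
of each layer. The resulting comb is equivalent to
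$l\cdot\varphi\cdot r\cdot\e$. Indeed, (M3) turns each row into
$l\cdot\varphi_i\cdot r\cdot\e$, where $\varphi_i$ is the $i$-th layer, and (M2)
merges the rows one at a time, since all partial composites are in $\Phi$.

It follows by induction that every typed term is equivalent to the comb of a
slicing with the same value. For $t*t'$ we use \eqref{eq:unit}. For
$\varphi\cdot t$ with $t:u\to v$, we have
$\varphi\cdot t\sim(\varphi\cdot u\cdot\e)*(b\cdot t)$. The first factor has just
been treated, and the prefix $b$ distributes over the comb of $t$ by (M2).

Finally, two slicings with the same value are related by exchanges and by
equations of~$\D$ applied to consecutive layers. The two sides of an exchange
give products of rows which are both equivalent to
$l\cdot c\cdot m\cdot c'\cdot r\cdot\e$, by \eqref{eq:distr}. The two sides of an
equation are small slicings of the same $\varphi$, so they give products which
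are both equivalent to $l\cdot\varphi\cdot r\cdot\e$.
\end{proof}

A \emph{clash} is a term $(x\cdot t)*(x'\cdot t')$ where $x,x'\in Y$ are
distinct.

\begin{lemma}\label{lem:pad}
Every term can be transformed by moves into a typed term, or into a term
containing a clash.
\end{lemma}
\begin{proof}
We reason by induction and stop as soon as a clash appears. The only case to
consider is $t*t'$, where $t:u\to v$ and $t':v'\to w$ are typed. By
\eqref{eq:unit}, it is equivalent to $t*((v\cdot\e)*(v'\cdot\e))*t'$. If neither
of $v,v'$ is a prefix of the other, factoring out their longest common prefix
with (M2) exposes a clash.

Suppose that $v=v'r$. We may assume that $t'$ is a comb, and our term is
equivalent to $t*(v'r\cdot\e)*t'$. Repeated use of (M4), followed by (M1), turns
$(r\cdot\e)*\e$ into $r\cdot\e$. For a row $l\cdot\sigma\cdot m\cdot\e$ from $v'$
to $v''$, we thus have
\[
(v'r\cdot\e)*(l\cdot\sigma\cdot m\cdot\e)
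\sim l\cdot\sigma\cdot m\cdot((r\cdot\e)*\e)
\to^* l\cdot\sigma\cdot mr\cdot\e
\sim(l\cdot\sigma\cdot mr\cdot\e)*(v''r\cdot\e).
\]
In this way we append $r$ to each row of $t'$ in turn, and likewise to its last
factor. The result is typed. The case $v'=vr$ is symmetric.
\end{proof}

\subsection{Final terms}

\begin{definition}
A term is \emph{final} when it is of one of the following kinds.
\begin{itemize}
\item It is \emph{trivial} when it is $u\cdot\e$ with $u\in X^*$.
\item It is a \emph{certificate} when it is $t_0*(t_1*(\cdots*t_k))$, with
  $t_0=\alpha\cdot u\cdot\alpha'\cdot\e$ and
  $t_k=\omega\cdot v\cdot\omega'\cdot\e$ for some $u,v\in X^*$, and every other
  $t_i$ is a term $l\cdot\delta\cdot r\cdot\e$, with $\delta\in\Delta$, whose
  source and target are configurations.
\item It is \emph{absurd} when it contains a clash, or a label of its upper path
  has a source outside~$X^*$, or a label of its lower path has a target outside
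  $X^*$.
\end{itemize}
\end{definition}

A certificate is not required to be typed. Typed certificates are in
value-preserving bijection with runs.

\begin{lemma}\label{lem:final}
Every term can be transformed by moves into a final term.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pad}, we may assume that the term is typed. If its source or
target is not in~$X^*$, it is absurd. Otherwise, by Lemmas~\ref{lem:machine}
and~\ref{lem:complete}, it is equivalent to a trivial term or to a certificate,
according to whether or not its value is an identity.
\end{proof}

Each of the three conditions can be checked by reading a term from its root with
finite memory: deterministically for the first two, and by guessing a branch for
the third. We can therefore fix a finite top-down tree automaton, with set of
states $S$, and three states $s_1,s_c,s_a$ from which it accepts exactly the
trivial terms, the certificates and the absurd terms. We arrange that:
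\begin{itemize}
\item[(A1)] the transitions from $s_1$ read $\e$, or read $\id_x$ with $x\in X$
  and lead to $s_1$;
\item[(A2)] a certificate has exactly one accepting labelling by states starting
  from $s_c$;
\item[(A3)] a special state $s_\rend$, which accepts only $\e$, occurs in this
  labelling exactly at the end of the upper path, and cannot be reached from
  $s_1$ or $s_a$.
\end{itemize}

\section{An oriented equational theory}

\subsection{Generators}

The atomic types of the theory $\E'$ are the \emph{data types}, which are the
elements of $Y$, and the \emph{control types}, which are the elements of $S$
together with three new types $\n$, $\p$ and $\p'$. All types outside $X$ are
auxiliary. The generators are the following.
\begin{itemize}
\item \emph{Raw generators}: those of $\Sigma_\D$, together with $c_g:I\to g$ and
  $d_g:g\to I$ for each control type $g$.
\item Two \emph{roots} $\rt:I\to\n$ and $\rt_1:I\to s_1$.
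\item \emph{Nodes}, which draw the three constructors of terms:
  \[
  \e:k\to I,\qquad [\varphi]:k\,a\to b\,k',\qquad \fork:k\to k''\,k',
  \]
  where $\varphi:a\to b$ is in $\Phi$ and $k,k',k''$ are control types. The
  \emph{fork} $\fork$ draws $*$. Its right output $k'$ leads to the first
  argument and its left output $k''$ to the second. We write $[x]$ for
  $[\id_x]$. There is one generator for each of the following choices of control
  types. In a \emph{neutral} node they are all $\n$. In a \emph{certified} node
  they form a transition of the automaton. In a \emph{path} node,
  $k\in\{\p,\p'\}$, one control output has type $k$, and the other, if any, has
  type $\n$.
\item \emph{Entries} $\ent_s:\n\to s$ and \emph{exits} $\ext_s:s\to\n$, for
  $s\in S$.
\item A \emph{top} $\n\to\p$, a \emph{cursor} $\p'\to\n$, finitely many
  \emph{heads} $\p\to\p'$, and finitely many \emph{tape cells} $\p\to\p$ and
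  $\p'\to\p'$. Heads carry a state and tape cells a symbol, as described in
  Section~\ref{sec:controllers}.
\end{itemize}
The functor $\pi$ sends $[\varphi]$ to $\varphi$, the elements of $\Sigma$ to
themselves, and the other generators to~$\id_I$.

A diagram is \emph{cooked} when it is closed and has no raw cell. In a cooked
diagram, every cell other than a root has exactly one control input, which is its
leftmost input. The control wires thus form a forest. Each of its \emph{trees}
has a term, obtained by ignoring the cells which are not nodes. The \emph{upper
path} of a tree starts at its root and takes the right output of each fork. The
words parent, child, above and below refer to this forest.

The types force the wires of type $\p$ or $\p'$ to form disjoint paths, each going
from a top through exactly one head to a cursor. We call such a path a
\emph{controller}.

\subsection{Rules}

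We omit identity wires when the types determine them. Nodes are neutral unless
stated otherwise, and $x$ ranges over $Y$.

\begin{description}
\item[Raw.] For $\sigma\in\Sigma_\D$, we have $\sigma\rw\rt;[\sigma];\e$. For a
  control type $g$, each of $c_g$ and $d_g$ rewrites to a fixed parallel diagram
  without data wires or raw cells. Such diagrams exist, since entries, exits,
  the top, heads and the cursor lead from $\n$ to $g$ and back. Finally,
  $d_g;c_g\rw g$ for every auxiliary type $g$.
\item[Left push.] $x\otimes\rt\rw\rt;[x]$.
\item[Right push.] $\e\otimes x\rw\ext_{s_\rend};[x];\e$, where the leaf on the
  left-hand side is the certified leaf $s_\rend\to I$. We call such a leaf an
  \emph{end}.
\item[Graft.] For $g\in\{\n,\p,\p'\}$, the diagram $g\otimes\rt$ rewrites to the
  fork $g\to g\,\n$. For $s\in S$, we have
  $s\otimes\rt\rw\ext_s;\fork;(\ent_s\otimes\n)$.
\item[Exit.] We have $\ent_s;\ext_s\rw\n$. Moreover, a certified node with an
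  exit on one of its outputs rewrites to an exit followed by the corresponding
  neutral node, with an entry on its other control output if it has one.
\item[Erase.] $\rt;\ent_{s_1}\rw\rt_1$, \quad $\rt_1;[x]\rw x\otimes\rt_1$, \quad
  $\rt_1;\e\rw I$, \quad $\rt_1;\ext_{s_1}\rw\rt$, where the nodes are certified.
\item[Start.] Let $c$ be a neutral node, or an entry $\ent_s$ with
  $s\notin\{s_1,s_c,s_a\}$. Then $\rt;c$ rewrites to the diagram obtained by
  inserting, between $\rt$ and $c$, a top, a head in its initial state and a
  cursor.
\end{description}

\subsection{Controllers}\label{sec:controllers}

The remaining rules make the head of a controller behave as a machine. Each has
one head in its left-hand side, together with a bounded number of neighbouring
cells. The head can cross a tape cell or a path node, exchanging $\p$ and $\p'$ on
it, and can insert, delete or change an adjacent tape cell. When it is next to the
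cursor, the two can cross a node together, turning a neutral node into a path node
or conversely. They can also perform two kinds of \emph{operations}:
\begin{itemize}
\item a \emph{move}, both sides of the scheme being drawn with nodes, and $t,t',t''$
  standing for control outputs;
\item a \emph{certification}, which replaces a node having entries on all its
  control outputs by an entry followed by a prescribed certified node with the
  matching output types.
\end{itemize}
The pattern of an operation is empty, or consists of one node and possibly some of
its children. Before the operation, the head and the cursor stand just above the
last cell of the pattern in prefix order, first arguments coming first. The top
node of the pattern is thus a path node if it is not this last cell, and all its
other nodes are neutral. Afterwards, they stand just above the result, whose
uncertified nodes are neutral.

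An \emph{instruction} is a displacement of the cursor across one node, or an
operation. There are finitely many instructions. Given a term $t$, we search
exhaustively for a sequence of moves leading to a final term, which exists by
Lemma~\ref{lem:final}, and for an accepting labelling of this term from $s_1$,
$s_c$ or $s_a$. The \emph{plan} of $t$ is a list of instructions which performs
these moves and then certifies all nodes, from the leaves upwards, according to
this labelling.

Send the reversed prefix notation of a term to its plan, and every other word to
the empty list. This is a total computable function. By a theorem of
Davis~\cite{davis}, every such function is computed by a Turing machine which
halts from \emph{every} finite configuration. (One runs a given algorithm for
$1,2,3,\ldots$ steps, each time from a fresh copy of the input.) We fix such a
machine~$P$.

A controller goes through four phases, in this order.
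\begin{enumerate}
\item \emph{Reading.} The cursor traverses the tree below the controller in
  prefix order. When it stands above an entry followed by a node, it replaces
  them by the corresponding neutral node, with entries on its control outputs.
  When it reaches a neutral node from above, the head goes to the top, inserts
  there a tape cell carrying the symbol of this node, and comes back. The head
  waits when the cell below the cursor is the top of another controller, or an
  entry followed by an exit. The phase ends when the cursor, on its way up, meets
  a cell which is not a node.
\item \emph{Computing.} The head runs $P$ on the block of tape cells around it,
  inserting blank cells at the ends of the block when needed.
\item \emph{Executing.} The head goes to the top. If the next cell is not a tape
  cell, the phase ends. Otherwise the head deletes this cell, goes to the cursor,
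  carries out the instruction which the cell contained, if any, and repeats.
\item \emph{Closing.} The head goes down to the cursor. The two then go up
  together, deleting tape cells and making path nodes neutral. On reaching the
  top they vanish with it, leaving a wire of type $\n$.
\end{enumerate}
In an arbitrary diagram, a head may expect neighbours other than those which it
has. For each such mismatch we add a rule which sends it to the closing phase. A
mismatch can concern the cell below the head or below the cursor, or the cell above
the head. During an operation it can also concern the first child of the fork
above the head, when the head is on the second output. Each of these rules
contains only the cells involved in the one test which fails.

This completes the definition of $\E'$. It is finite and all its rules preserve
values.

\section{A normalization theorem}

\subsection{Two consequences of planarity}

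\begin{lemma}\label{lem:prefix}
A cooked diagram with a single tree has a slicing in which the cells appear in
prefix order, and each cell after the root consumes the rightmost control wire of
its slice. In particular, the diagram is determined by its source, its tree of
cells and the position of the root.
\end{lemma}
\begin{proof}
The root comes first in any slicing. Suppose that an initial part of the slicing
is as required. Let $g$ be the rightmost control wire of the next slice and $c$ the
cell consuming it. The inputs of a cell are consecutive and start with its control
input. Therefore, as long as $g$ is not consumed, every cell acts strictly on the
left of $g$ and leaves its outputs there. Since $c$ acts on $g$ and on wires to its
right, it can be exchanged with all these cells and performed next. First arguments
being on the right, the resulting order is the prefix order.
\end{proof}

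For trees $C$ and $A$ of a cooked diagram, we write $C\lhd A$ when some data wire
goes from a cell of $C$ to a cell on the upper path of $A$.

\begin{lemma}\label{lem:order}
The relation $\lhd$ has no cycle. In particular it is irreflexive.
\end{lemma}
\begin{proof}
Group the control wires into \emph{threads}, by letting the rightmost control
output of each cell continue the thread of its control input. The thread $\theta_A$
starting at the root of $A$ is its upper path. In a fixed slicing, each thread and
each data wire is present in an interval of slices, and two of them never change
their left-to-right order. There is thus a total order $<$ on threads and data
wires which agrees with this order in every slice. To build it, we read the slices
in turn and insert each newcomer at a position compatible with those present. (This
is the classical ordering of disjoint monotone curves, as in~\cite{gy}.)

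A thread born at a fork is on the left of the thread which continues, so
$\theta_C$ is the greatest thread of $C$. Let $w$ be a data wire from a cell $c$ of
$C$ to the upper path of $A$. Just after $c$, the wire $w$ is on the left of the
thread of $c$. Just before it is consumed, it is on the right of $\theta_A$. Hence
$\theta_A<w<\theta_C$.
\end{proof}

\subsection{Normal forms}

\begin{lemma}\label{lem:progress}
In a cooked diagram with a single tree and no exit, a controller with no controller
below it can always make a step.
\end{lemma}
\begin{proof}
Its head has no reason to wait. So either the cells which it expects are present
in the tree, or some test fails. We have to check that the corresponding left-hand
side occurs in the diagram.

For crossings, for the rules of the reading phase and for tests on adjacent cells,
this follows from Remark~\ref{rem:slide}, since the head, the cursor and entries
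have one input and one output. Now take the slicing of Lemma~\ref{lem:prefix}. A
node and its first child, possibly separated by the head and the cursor, are
consecutive in it. A head on the second output of a fork can be moved up to follow
the first child. This deals with the remaining test, and with the operations which
involve no second child.

If a second child is involved, it must be exchanged with the cells of the first
argument which are not in the pattern. This is possible when it has no data input.
It has data inputs only in the second scheme of (M4), where the first argument is a
leaf, and in (M2). In the latter case, its data inputs are exactly the data outputs
of the first child, and the rest of the first argument acts on their right.
\end{proof}

\begin{proposition}\label{prop:nf}
Two parallel closed normal diagrams with the same value are equal.
\end{proposition}
\begin{proof}
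Let $f$ be closed and normal. It has no raw cell, so it is cooked. If it has no cell
at all, it is an identity. Suppose that it has one. We show that its value is not an
identity and determines $f$.

The child of a root $\rt_1$ is an exit or a certified node as in (A1), so an erase
rule would apply by Remark~\ref{rem:slide}. All roots are therefore of the form
$\rt$. In no slicing does a root have a wire on its left, since a left push or a
graft would apply. If there were two roots, the later one, being at the far left,
could be exchanged with all preceding layers. The other would then have a wire on
its left. So $f$ has a single tree, whose root is at the far left.

The parent of an exit is an entry or a certified node, so an exit would allow a
step. Hence there is no exit, and by Lemma~\ref{lem:progress} there is no
controller. Since no start or erase rule applies, the child of the root is
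$\ent_{s_c}$ or $\ent_{s_a}$. In the absence of exits, all the remaining cells are
certified nodes, and they form an accepting labelling of the term $t$ of the tree.
Thus $t$ is a certificate or is absurd.

Consider the slicing of Lemma~\ref{lem:prefix}. In a subterm
$(x\cdot t')*(x'\cdot t'')$, the data output of $[x]$ is the data input of $[x']$,
so there is no clash. The cells of the upper path come first, and their data inputs
belong to the source of $f$. A cell of the lower path has no control wire on its
left, so its data outputs are never consumed and belong to the target of $f$. Since
$f$ is closed, $t$ is not absurd. It is therefore a certificate
$t_0*(t_1*(\cdots*t_k))$.

By (A3), the leaf of $t_0$ is an end. No right push applies, so $t_0$ consumes the
whole source of $f$, and the data wires present after it form its target. The source
of $t_1$ is a prefix of this word. Both words are configurations, so they are equal.
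Continuing in this way, we find that $t$ is typed and has the same source, target
and value as $f$. It thus comes from a run. By Lemma~\ref{lem:machine}, the value of
$f$ is not an identity and determines $t$. By (A2) and Lemma~\ref{lem:prefix}, it
determines $f$.
\end{proof}

\subsection{Termination}

\begin{proposition}\label{prop:sn}
The theory $\E'$ is strongly normalizing.
\end{proposition}
\begin{proof}
Suppose given an infinite sequence of steps. We see it as a sequence of slicings,
related by exchanges and by replacements of consecutive layers. This allows us to
follow cells and wires along it.

\medskip\noindent\emph{Step 1: we may assume that the diagrams are cooked and that no
graft or erase rule is used.}
Composing with cells $c_g$ and $d_g$ makes the diagrams closed. Raw rules decrease
the number of raw cells, and no other rule involves such cells. After discarding an
initial segment, the remaining raw cells are never touched. We may then replace each
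of them throughout by the right-hand side of its rule.

The number of roots now never increases. Grafts and the rule $\rt_1;\e\rw I$ decrease
it, so we may assume that they are not used. The set of trees is then fixed, and each
step takes place in one tree. By (A1), the number of exits $\ext_{s_1}$ never
increases, so we may assume that $\rt_1;\ext_{s_1}\rw\rt$ is not used. Each tree then
acquires the root $\rt_1$ at most once, after which the chain of certified nodes below
this root can only get shorter. The remaining erase rules are thus used finitely many
times.

\medskip
We call a controller \emph{new} when it is created in the remaining sequence, and
\emph{old} otherwise.

\medskip\noindent\emph{Step 2: each controller makes finitely many steps.}
Controllers are only created directly below roots, so none appears below an existing
one. We may thus assume, by induction, that those below the given controller make
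finitely many steps. While it is reading, only they can create ends below it. A right
push consumes an end, so there are finitely many right pushes below it in this phase.
The term being traversed therefore eventually stops changing, and reading takes
finitely many steps. Computing does too, whatever the tape and the state, by the
choice of $P$. Each instruction executed deletes a tape cell, and closing is finite.
Each journey of the head is finite, since the path of a controller is modified only by
this controller.

\medskip\noindent\emph{Step 3: all but finitely many pushes add their node $[x]$ to the
upper path of the tree.}
This is clear for left pushes. Consider a new controller. Later controllers of its tree
are above it, and cannot finish reading while it exists. So there is never a fork above
it, and the upper path of the term below it is the final part of the upper path of the
tree.

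While it reads, other steps below it only affect the part which it has not yet visited.
Suppose that it finishes reading. All earlier controllers of the tree have then
vanished, the cells below it are neutral nodes, and its tape holds their term. It
computes the plan of this term. Nothing else changes below it until it creates an end,
so up to that point it follows the plan without mismatch, although an operation may be
delayed or blocked by cells of other trees.

By (A3), the plan creates at most one end, after all its moves and on the upper path. As
long as this leaf is an end, it stays on the upper path. Indeed, the next move in the tree
can only be made by a controller which has read this leaf and made it neutral. The other
ends are those present at the outset and those created by old controllers, and they are
finitely many by Step~2.

\medskip\noindent\emph{Step 4: a tree which makes finitely many pushes makes finitely
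many steps.}
Consider the first controller created in it after its last push, if there is one. While
this controller exists it is the child of the root, so no other is created. If it
vanishes, then by the analysis of Step~3 it has carried out its entire plan. It leaves
below the root an entry $\ent_{s_1}$, $\ent_{s_c}$ or $\ent_{s_a}$, and the start rule
never applies again. So the tree has finitely many controllers, and they make finitely
many steps by Step~2. After that only exit steps remain, and each decreases the total
number of exits and certified nodes.

\medskip\noindent\emph{Step 5: every tree makes finitely many pushes.}
By Step~3, we may assume that all pushes take place on upper paths. A push by a tree $B$
\emph{cuts} a data wire into an upper half, which ends on the upper path of $B$, and a
lower half, which starts in $B$. We regard the upper half as the same wire as before, and
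the lower half as a new one.

Consider a wire from a tree $C$ to the upper path of a tree $A$. We have $C\neq A$ by
Lemma~\ref{lem:order}, so this wire is not internal to the pattern of a move. In the rule
for a move, every data wire of the boundary is attached to a node on both sides. Moreover,
inspecting (M1)--(M4) shows that an input consumed on the upper path before a move is still
consumed on the upper path after it. The wire therefore still goes from $C$ to the upper
path of $A$ after any step which does not cut it. If $B$ cuts it, we obtain
$C\lhd B\lhd A$.

Hence the transitive closure of $\lhd$ can only grow along the sequence. By
Lemma~\ref{lem:order}, the union of these closures is a strict partial order $\prec$ on the
finite set of trees.

Suppose that $A$ is $\prec$-minimal among the trees making infinitely many pushes. A wire
cut by $A$ starts on the boundary of the diagram or in a tree $C\prec A$. Each such $C$
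makes finitely many steps by Step~4, so only finitely many wires ever start in it. Thus $A$
cuts some wire twice. After the first cut, this wire ends on the upper path of $A$. Whenever
a tree $B'$ cuts it while it ends on the upper path of $B$, we get $B'\prec B$, and it then
ends on the upper path of $B'$. The second cut by $A$ therefore gives $A\prec A$, a
contradiction.

\medskip
By Steps~4 and~5, each of the finitely many trees makes finitely many steps. So the
sequence is finite.
\end{proof}

\subsection{Deciding by rewriting}

\begin{theorem}\label{thm:main}
A finite theory has an orientation if and only if its word problem is decidable.
\end{theorem}
\begin{proof}
Given an orientation, two parallel diagrams of $\E$ have the same value exactly when they
have the same normal form. Normal forms can be computed and compared, since a diagram has
finitely many slicings.

Conversely, suppose that the word problem is decidable, and let $\C'$ be the category
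generated by the theory $\E'$ above. Conditions 2 and 3 of
Definition~\ref{def:orientation} are Propositions~\ref{prop:sn} and~\ref{prop:nf}. They
imply that parallel closed diagrams with the same value are equal in~$\C'$. The functor
$\pi:\C'\to\C$ is thus bijective on the hom-sets between types of $\E$, and the inverse
bijections form a strict monoidal functor $\iota:\C\to\C'$ with $\pi\iota=\mathrm{Id}$.

For an auxiliary type $g$, we have $d_g;c_g=\id_g$ in $\C'$ by a raw rule. We also have
$c_g;d_g=\id_I$, since both sides are closed and have the same value. Tensoring the $d_g$
gives isomorphisms $\theta_w:w\to\pi w$ whose values are identities. For $f:w\to w'$, the
closed diagram $\theta_w^{-1};f;\theta_{w'}$ has the same value as $f$, so it equals
$\iota\pi(f)$. Hence $\theta$ is a monoidal natural isomorphism from the identity to
$\iota\pi$, and $\pi$ is a monoidal equivalence.
\end{proof}

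\begin{corollary}
The following monoidal categories have finite strongly normalizing presentations in which
each of their morphisms has exactly one normal form:
\begin{enumerate}
\item the theory of bicommutative bialgebras, the category of finite relations and the
  category of first-order games and strategies of~\cite{mimram08,mimram11};
\item the category of braids;
\item the Lawvere theory of any equational theory with finitely many operations and axioms
  whose valid equations are decidable, such as Boolean algebras or commutative rings;
\item the monoidal category freely generated by any finitely presented monoid with a
  decidable word problem, including those of Squier.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, finite presentations are given in~\cite{mimram08,mimram11}, and
morphisms are finite matrices or relations which can be computed from diagrams. In the
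second, a finite presentation and a solution of the word problem are due to
Artin~\cite{artin}. In the third, finite presentability as a monoidal category is Burroni's
theorem~\cite{burroni}, and morphisms are tuples of terms modulo the valid equations. In the
last, morphisms are tuples of elements of the monoid.
\end{proof}

\section{Conclusion}

Once wires isomorphic to the unit are allowed, rewriting of diagrams solves every word
problem of a finitely presented monoidal category which can be solved at all. Squier's
counterexamples thus disappear when monoids are seen as monoidal categories and normal forms
are required for their own morphisms. For the programme of~\cite{mimram08}, this means that
any further semantics which is finitely presented as a monoidal category, and in which
equality is decidable, can be oriented with no additional work.

Two questions remain. First, we do not know whether confluence can always be obtained for
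diagrams with auxiliary wires on their boundary as well. Our system does not have this
property: a fragment of a tree is normal when the cells which would edit it lie outside the
fragment. Secondly, the systems built here are very large and their normal forms contain
entire computations. Finding small orientations of particular theories, if possible without
auxiliary types, remains of independent interest.

\end{document}
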